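\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{rem}{Remark}
\newenvironment{dem}[1][Proof]{\par\noindent{\bf #1:}}{\hfill$\Box$\par\medskip}

\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Ii}{{\mathcal I}}
\newcommand{\Nn}{{\mathcal N}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{\bf Optimal $L^2$ Estimates for Semiclassical Fourier Integral Operators with Complex Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small{\bf Abstract}: Rousse and Swart bounded the $L^2$ norm of a semiclassical Fourier Integral Operator (FIO) with complex quadratic phase on $\R^d$ by $4d+1$ derivatives of its symbol, with a constant depending on the canonical transformation. We show that $d+1$ derivatives suffice, with a constant independent of the transformation, and that $d$ derivatives are insufficient for every transformation in their class. We also obtain necessary and sufficient conditions on the set of derivatives, on the phase space map, on the modulus of continuity at the critical order, and on the balance between smoothness and decay.}

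\section{Introduction}

The operators studied in this article depend on a parameter $\eps\in(0,1]$ and act on functions on $\R^d$ through the formal expression
\begin{equation}\label{eq:def}
[\Ii^\eps(\kappa;u)\varphi](x)=\frac{1}{(2\pi\eps)^{3d/2}}\int_{\R^{3d}}e^{\frac i\eps\Phi(x,y,q,p)}u(x,y,q,p)\varphi(y)\d y\d q\d p .
\end{equation}
In the setting of Rousse and Swart \cite{RS},
\begin{itemize}
\item $\kappa(q,p)=(X,\Xi)$ is a canonical transformation of class $\Bb$, which means that all its derivatives of positive order are bounded,
\item the phase is built from an action $S(q,p)$ of $\kappa$, the model case being
\begin{equation}\label{eq:model}
\Phi=S+\Xi\cdot(x-X)-p\cdot(y-q)+\tfrac i2|x-X|^2+\tfrac i2|y-q|^2,
\end{equation}
\item the symbol $u$ is smooth and bounded together with all its derivatives.
\end{itemize}
The main result of \cite{RS} (Theorem 2 there) is the $\eps$-uniform estimate
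\begin{equation}\label{eq:RS}
\Vert\Ii^\eps(\kappa;u)\Vert_{L^2\to L^2}\leq C(\kappa)\sum_{|\alpha|\leq4d+1}\Vert\partial^\alpha_{(x,y)}u\Vert_\infty .
\end{equation}
It controls the remainders in the justification of the Herman--Kluk propagator given in \cite{SR}, and it plays for these operators the role of the Calder\'on--Vaillancourt theorem. For pseudodifferential operators, the smoothness required in that theorem has been reduced to its minimum in a long series of works, among them \cite{Cordes,Kato,CM,Hwang,BM,Boulk}.

Our purpose is to find the optimal form of \eqref{eq:RS}. Its simplest version is the following.

\medskip\noindent{\bf Theorem} {\it Let $\Phi$ be given by \eqref{eq:model}.
\begin{enumerate}[{\rm(i)}]
\item There is a constant $C_d$, depending only on $d$, such that
\[
\Vert\Ii^\eps(\kappa;u)\Vert_{L^2\to L^2}\leq2^{-d/2}\Vert u\Vert_\infty+C_d\sum_{1\leq|\alpha|\leq d+1}\eps^{|\alpha|/2}\Vert\partial^\alpha_{(x,y)}u\Vert_\infty
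\]
for every canonical transformation $\kappa$, and in fact for every measure preserving Borel map. The symbol $u$ and the real function $S$ need only be measurable in $(q,p)$.
\item For every $\kappa$ of class $\Bb$ and every $\eps$, there are $u_\nu\in\Cc^\infty_c(\R^{4d})$ such that $\Vert\Ii^\eps(\kappa;u_\nu)\Vert_{L^2\to L^2}\to\infty$, although
\[
\sup_\nu\Vert\partial^\alpha_{(x,y)}\partial^\beta_{(q,p)}u_\nu\Vert_\infty<\infty\qquad\text{for }|\alpha|\leq d\text{ and all }\beta .
\]
\end{enumerate}}

The factor $2^{-d/2}$ cannot be lowered, since $\Ii^\eps({\rm Id};1)=2^{-d/2}{\rm Id}$. We obtain this theorem as part of three characterizations.
\begin{itemize}
\item The multi-indices $|\alpha|\leq d+1$ may be replaced by a finite lower set $A\subset\N^{2d}$ if and only if the convex hull of $A$ contains a point with all coordinates larger than $1/2$. A Borel map $\kappa$ allows an estimate of this kind if and only if the image of Lebesgue measure under $\kappa$ has a bounded density (Theorem~\ref{thm:main}).
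\item For each $\kappa$ of class $\Bb$, derivatives of order $d$ with modulus of continuity $\omega$ suffice if and only if $\omega$ satisfies Dini's condition (Theorem~\ref{thm:dini}).
\item For each $\kappa$ of class $\Bb$, we find all pairs $(s,m)$ for which smoothness $s$ in $(x,y)$ and decay of order $m$ in $(q,p)$ give an $\eps$-uniform bound (Theorem~\ref{thm:decay}). For symbols compactly supported in $(q,p)$ the threshold drops from $d$ to $d/2$, and it is attained.
\end{itemize}

Among later contributions, the closest to ours is that of Rousse \cite{Rousse}. It treats a related class of FIOs with $d$ phase variables $\eta$ by adapting the method of Hwang \cite{Hwang}, through short-time Fourier transforms with variable window. The resulting estimate has a $\kappa$-dependent constant and involves $\partial_x^\alpha\partial_y^\beta\partial_\eta^\gamma u$ for $\alpha,\beta\in\{0,1\}^d$ and $|\gamma|\leq d$. Operators of the type \eqref{eq:def} are estimated by Schur's test on the Bargmann side in \cite{Robert}. Superpositions of wave packets with variable Schwartz profiles, moved by a smooth diffeomorphism, are studied in \cite{FLR}, and Bessel bounds for Gabor systems with variable windows are proved in \cite{Dorfler}. To our knowledge, the smoothness really needed in \eqref{eq:RS} has not been determined before.

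Our upper bounds avoid the Cotlar--Stein lemma. Like \cite{Hwang,Rousse} and the Anti-Wick bound of \cite{RS}, they use the Cauchy--Schwarz inequality in phase space. The passage through symbols with bounded spectrum and a product Littlewood--Paley decomposition is borrowed from the pseudodifferential theory, see \cite{Boulk}. Most of the work goes into the borderline counterexamples, which have to be built for an arbitrary $\kappa$. They rely on Rudin--Shapiro polynomials \cite{Rudin} and on a transversality property of biLipschitz maps at large scales.

Section~\ref{s:def} defines the operators for rough maps and symbols. Section~\ref{s:band} treats symbols which are constant or band-limited in $(x,y)$. The three characterizations are stated and proved in Section~\ref{s:main}, and the appendix contains a construction of trigonometric polynomials.

We end with some notation. We put $n=2d$, $w=(x,y)\in\R^n$, $z=(q,p)\in\R^n$ and $\langle z\rangle=(1+|z|^2)^{1/2}$. Without a subscript, $\partial^\alpha$ acts on $w$, in the sense of distributions for each fixed $z$, and $\Vert v\Vert_\infty=\sup_z\Vert v(\cdot,z)\Vert_{L^\infty}$. Unmarked norms are those of $L^2$ or of operators on $L^2$. The Lebesgue measure of $E$ is $|E|$, and the spectrum of a function is the support of its Fourier transform. The letters $c,C$ denote positive constants which may change from line to line.

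\section{Phase Space Maps, Symbols and Operators}\label{s:def}

We fix complex symmetric $d\times d$ matrices $\Theta^x,\Theta^y$ with $\Re\Theta^x,\Re\Theta^y\geq\lambda I$ for some $\lambda>0$, and set
\[
\Theta={\rm diag}(\Theta^x,\Theta^y),\qquad c_\Theta=2^{-d/2}(\det\Re\Theta)^{-1/4},\qquad\sigma=\sqrt{\eps/\lambda}.
\]
Given a Borel map $\kappa=(X,\Xi):\R^n\to\R^n$ and a real Borel function $S$, we write $w_z=(X(z),q)$, $\zeta_z=(\Xi(z),-p)$ and
\begin{equation}\label{eq:phase}
\Phi(w,z)=S(z)+\zeta_z\cdot(w-w_z)+\tfrac i2(w-w_z)\cdot\Theta(w-w_z).
\end{equation}
This is the general phase of \cite{RS}. The choice $\Theta=I$ gives \eqref{eq:model}.

\begin{defn}[Compression constant, class $\Bb$]
We denote by $J_\kappa\in(0,\infty]$ the least constant such that $|\kappa^{-1}(E)|\leq J_\kappa|E|$ for all open sets $E$.

We say that $\kappa$ is {\bf of class $\Bb$} if it is a symplectic diffeomorphism whose derivatives of positive order are bounded. In that case $S$ is always taken to be an {\bf action}, that is, ${\rm d}S=\Xi\cdot{\rm d}X-p\cdot{\rm d}q$.
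\end{defn}

If $J_\kappa<\infty$, outer regularity gives $\int F\circ\kappa\leq J_\kappa\int F$ for all Borel $F\geq0$. Every canonical transformation has $J_\kappa=1$. Those of class $\Bb$ are biLipschitz \cite[Lemma 1]{RS}, so that $\langle\kappa(z)\rangle$ and $\langle z\rangle$ are comparable.

\begin{defn}[FIO]
A {\bf symbol} is a bounded Borel function $u(w,z)$ which is continuous in $w$. For $\psi,\varphi\in L^2(\R^d)$ we put
\[
B_u(z)=\frac1{(2\pi\eps)^{3d/2}}\int_{\R^n}e^{\frac i\eps\Phi(w,z)}u(w,z)\psi(x)\varphi(y)\d w
\]
and
\[
\Nn^\eps(u)=\sup_{\Vert\psi\Vert=\Vert\varphi\Vert=1}\int_{\R^n}|B_u(z)|\d z .
\]
When $\Nn^\eps(u)<\infty$, the identity $\int\psi\,\Ii^\eps(\kappa;u)\varphi\d x=\int B_u\d z$ defines an operator $\Ii^\eps(\kappa;u)$ on $L^2(\R^d)$, of norm at most $\Nn^\eps(u)$.
\end{defn}

\begin{rem}\label{rem:def}$ $
\begin{enumerate}[{\rm(i)}]
\item If $u$ vanishes for $z$ outside a bounded set, then $\Nn^\eps(u)<\infty$ and \eqref{eq:def} converges absolutely. The oscillatory integral of {\rm\cite[Section 4.1]{RS}} is the pointwise limit of the integrals obtained by inserting cutoffs in $z$. If $\Nn^\eps(u)<\infty$, these converge weakly in $L^2$ to our $\Ii^\eps(\kappa;u)\varphi$ by dominated convergence. Hence the two definitions agree.
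\item As in {\rm\cite{RS}}, a dilation shows that $\Ii^\eps(\kappa;u)$ is unitarily equivalent to $\Ii^1(\kappa^{(\eps)};u(\sqrt\eps\,\cdot))$, where $\kappa^{(\eps)}=\eps^{-1/2}\kappa(\sqrt\eps\,\cdot)$ and $S$ is replaced by $\eps^{-1}S(\sqrt\eps\,\cdot)$. This rescaling preserves the class $\Bb$.
\end{enumerate}
\end{rem}

We use two dyadic decompositions in $w$. Let $\chi\in\Cc_c^\infty((-2,2))$ equal $1$ on $[-1,1]$. Put $\chi_0=\chi$ and $\chi_k(\tau)=\chi(2^{-k}\tau)-\chi(2^{1-k}\tau)$ for $k\geq1$. For $j\in\N^n$ and $k\in\N$, we define $\Pi_j$ and $\Delta_k$ by
\[
\Pi_j=\prod_{i=1}^n\chi_{j_i}(\sigma D_{w_i}),\qquad\Delta_0+\dots+\Delta_k=\prod_{i=1}^n\chi(2^{-k}D_{w_i}).
\]
The sums $\sum_{\max j_i\leq k}\Pi_ju$ and $\sum_{l\leq k}\Delta_lu$ converge to $u$ boundedly and pointwise. Therefore
\begin{equation}\label{eq:subadd}
|B_u|\leq\sum_j|B_{\Pi_ju}|\qquad\text{and}\qquad|B_u|\leq\sum_k|B_{\Delta_ku}|.
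\end{equation}

\begin{defn}[Symbol norms]
A {\bf lower set} is a finite non-empty set $A\subset\N^n$ such that $\beta\leq\alpha\in A$ implies $\beta\in A$. A {\bf modulus} is a nondecreasing function $\omega:(0,\infty)\to(0,\infty)$ such that $\omega(t)/t$ is nonincreasing. For such $A$ and $\omega$, and for $s>0$ and $m\geq0$, we set
\begin{gather*}
\Vert u\Vert_A=\sum_{\alpha\in A}\Vert\partial^\alpha u\Vert_\infty,\qquad
\Vert u\Vert_{s,m}=\sup_{k\geq0}2^{ks}\Vert\langle z\rangle^m\Delta_ku\Vert_\infty,\\
\Vert u\Vert_\omega=\sum_{|\alpha|\leq d}\Vert\partial^\alpha u\Vert_\infty+\sum_{|\alpha|=d}\sup_{h\neq0}\frac{\Vert\partial^\alpha u(\cdot+h,\cdot)-\partial^\alpha u\Vert_\infty}{\omega(|h|)}.
\end{gather*}
\end{defn}

Thus $\Vert\cdot\Vert_{s,m}$ is a weighted H\"older--Zygmund norm. By the Leibniz rule and the inequality $\min(1,t)\leq\omega(t)/\omega(1)$, multiplication by a function which is bounded with all its $w$-derivatives is continuous for $\Vert\cdot\Vert_A$ and for $\Vert\cdot\Vert_\omega$.

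\section{Anti-Wick Symbols and Band-Limited Symbols}\label{s:band}

For a window $g\in L^2(\R^d)$, consider the FBI type transform
\[
V_gf(q,p)=(2\pi\eps)^{-d/2}\int_{\R^d}e^{\frac i\eps p\cdot t}g(t)f(q+t)\d t .
\]
Plancherel's theorem gives $\Vert V_gf\Vert=\Vert g\Vert\Vert f\Vert$. Let $G^x(t)=e^{-t\cdot\Theta^xt/2\eps}$ and define $G^y$ in the same way, so that $(2\pi\eps)^{-d/2}\Vert G^x\Vert\Vert G^y\Vert=c_\Theta$.

The first half of the next statement is essentially the Anti-Wick bound of \cite{RS}. The second half shows that its dependence on $\kappa$ is the right one.

\begin{prop}\label{prop:wick}
If $u$ is independent of $w$ and $J_\kappa<\infty$, then $\Nn^\eps(u)\leq c_\Theta J_\kappa^{1/2}\Vert u\Vert_\infty$. Moreover, for every Borel map $\kappa$,
\[
\liminf_{\eps\to0}\Nn^\eps(1)\geq\frac\pi4c_\Theta J_\kappa^{1/2}.
\]
\end{prop}

\begin{dem}
The upper bound is the Cauchy--Schwarz inequality applied to
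\[
B_u(z)=(2\pi\eps)^{-d/2}e^{\frac i\eps S(z)}u(z)\,V_{G^x}\psi(\kappa(z))\,V_{G^y}\varphi(q,-p).
\]

For the lower bound, let $E$ be open with finite measure, and let $Z\subset\kappa^{-1}(E)$ have finite positive measure. With $g=G^x/\Vert G^x\Vert$, write $V_gf(z)=(2\pi\eps)^{-d/2}\langle g_z|f\rangle$, where the $g_z$ are unit vectors. The operator $\int_E|g_z\rangle\langle g_z|\d z$ is positive with trace $|E|$. Let $\psi$ be a circular complex Gaussian random vector having it as covariance. Then ${\mathbb E}\Vert\psi\Vert^2=|E|$, and $V_g\psi(z)$ is a complex Gaussian variable of variance
\[
(2\pi\eps)^{-d}\int_E|\langle g_z|g_{z'}\rangle|^2\d z'=(\one_E*\gamma^x_\eps)(z),
\]
where $\gamma^x_\eps=\eps^{-d}\gamma_1^x(\cdot/\sqrt\eps)$ is a centered Gaussian probability density. Hence ${\mathbb E}|V_g\psi|=\frac{\sqrt\pi}2(\one_E*\gamma_\eps^x)^{1/2}$. Construct an independent vector $\varphi$ in the same way from $Z$ and the transform $V_{G^y}\varphi(q,-p)$. Taking expectations in $\int_Z|B_1|\leq\Nn^\eps(1)\Vert\psi\Vert\Vert\varphi\Vert$, we get
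\[
\frac\pi4c_\Theta\int_Z\big[(\one_E*\gamma^x_\eps)(\kappa(z))\,(\one_Z*\gamma^y_\eps)(z)\big]^{1/2}\d z\leq\Nn^\eps(1)|E|^{1/2}|Z|^{1/2}.
\]
As $\eps\to0$, the integrand tends to $1$ almost everywhere on $Z$, because $E$ is open and by Lebesgue's density theorem. Fatou's lemma gives $\liminf\Nn^\eps(1)\geq\frac\pi4c_\Theta(|Z|/|E|)^{1/2}$. We take the supremum over $Z$ and $E$.
\end{dem}

All our other upper bounds come from the following pointwise estimate. We write
\[
[u](z)=\sup_w\langle(w-w_z)/\sigma\rangle^{-1}|u(w,z)|\leq\Vert u(\cdot,z)\Vert_{L^\infty}.
\]

\begin{prop}\label{prop:band}
Let $\Vert\psi\Vert=\Vert\varphi\Vert=1$. There are probability densities $F^x,F^y$ on $\R^n$, depending only on $\psi,\varphi,\Theta,\lambda,\eps$, with the following property. Suppose that each $u(\cdot,z)$ has its spectrum in $\prod_i[-N_i,N_i]$, and let
\[
P=P^x\times P^y=\prod_{i=1}^n[-N_i-\sigma^{-1},N_i+\sigma^{-1}].
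\]
Then
\begin{multline}\label{eq:point}
|B_u(z)|\leq C_d\,c_\Theta\,[u](z)\prod_{i=1}^n(1+\sigma N_i)^{1/2}\\
\times\Big(\int_{P^x}F^x\big(\kappa(z)+(0,\eps\xi)\big)\frac{\d\xi}{|P^x|}\Big)^{1/2}\Big(\int_{P^y}F^y\big(z+(0,\eps\eta)\big)\frac{\d\eta}{|P^y|}\Big)^{1/2}.
\end{multline}
In particular, if $J_\kappa<\infty$,
\begin{equation}\label{eq:band}
\Nn^\eps(u)\leq C_d\,c_\Theta J_\kappa^{1/2}\,\sup_z[u](z)\prod_{i=1}^n(1+\sigma N_i)^{1/2}.
\end{equation}
\end{prop}

\begin{dem}
The function
\[
b_0(\tau)=\frac{\tau-\sin\tau}{\tau^3}=\frac12\int_0^1(1-r)^2\cos(r\tau)\d r
\]
is positive, is comparable to $\langle\tau\rangle^{-2}$, and has its spectrum in $[-1,1]$. For $t\in\R^d$, put $b(t)=\prod_{i=1}^db_0(t_i/\sigma)$, and let $g^x=G^x/b$ and $g^y=G^y/b$. The Gaussian density $|G^x|^2/\Vert G^x\Vert^2$ has covariance at most $\sigma^2I/2$, and $b(t)^{-2}\leq C_d\langle t/\sigma\rangle^{4d}$. Hence $\Vert g^x\Vert\leq C_d\Vert G^x\Vert$, and likewise for $g^y$. We take
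\[
F^x=|V_{g^x}\psi|^2/\Vert g^x\Vert^2,\qquad F^y(q,p)=|V_{g^y}\varphi(q,-p)|^2/\Vert g^y\Vert^2 .
\]

Fix $z$ and let $v(w)=u(w_z+w,z)b(x)b(y)$. Its spectrum lies in $P$. Since $|v(w)|\leq C_d[u](z)\prod_i\langle w_i/\sigma\rangle^{-1}$, we have $\Vert v\Vert\leq C_d\sigma^d[u](z)$. With $\hat v$ the unitary Fourier transform of $v$, Fourier inversion gives
\[
B_u(z)=\frac{e^{\frac i\eps S(z)}}{(2\pi\eps)^{d/2}(2\pi)^d}\int_P\hat v(\xi,\eta)\,V_{g^x}\psi(X,\Xi+\eps\xi)\,V_{g^y}\varphi(q,-p+\eps\eta)\d\xi\d\eta .
\]
Now \eqref{eq:point} follows from the Cauchy--Schwarz inequality, the symmetry of $P^y$ and the identity $\sigma^d|P|^{1/2}=2^d\prod_i(1+\sigma N_i)^{1/2}$. The integrals in $z$ of the two averages in \eqref{eq:point} are at most $J_\kappa$ and $1$ respectively, which gives \eqref{eq:band}.
\end{dem}

\section{Sharp $L^2$ Continuity}\label{s:main}

\subsection{Admissible Sets of Derivatives}

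\begin{defn}[Admissible set]
A lower set $A\subset\N^{2d}$ is {\bf admissible} if its convex hull contains a point all of whose coordinates are strictly larger than $1/2$.
\end{defn}

\begin{thm}\label{thm:main}
Let $A$ be a lower set and $\kappa$ a Borel map.
\begin{enumerate}[{\rm(i)}]
\item If $A$ is admissible and $J_\kappa<\infty$, then
\[
\Nn^\eps(u)\leq c_\Theta J_\kappa^{1/2}\Big(\Vert u\Vert_\infty+C_A\sum_{0\neq\alpha\in A}(\eps/\lambda)^{|\alpha|/2}\Vert\partial^\alpha u\Vert_\infty\Big)
\]
for all symbols $u$, where $C_A$ depends only on $A$ and $d$. The same bound therefore holds for $\Vert\Ii^\eps(\kappa;u)\Vert$.
\item Conversely, suppose that $\Vert\Ii^\eps(\kappa;u)\Vert\leq C\sum_{\alpha\in A}\eps^{|\alpha|/2}\Vert\partial^\alpha u\Vert_\infty$ for all $\eps\in(0,1]$ and all symbols with bounded support in $z$. Then $A$ is admissible and $J_\kappa<\infty$.
\item If $A$ is not admissible and $\kappa$ is of class $\Bb$, then for each $\eps$ there are $u_\nu\in\Cc_c^\infty(\R^{4d})$ such that $\sup_\nu\Vert\partial_z^\beta u_\nu\Vert_A<\infty$ for every $\beta$, and $\Vert\Ii^\eps(\kappa;u_\nu)\Vert\to\infty$.
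\end{enumerate}
\end{thm}

\begin{rem}$ $
\begin{enumerate}[{\rm(i)}]
\item The set $\{|\alpha|\leq k\}$ is admissible exactly when $k\geq d+1$, which gives the theorem of the introduction. The cube $\{0,1\}^{2d}$ is admissible. The pure derivatives $\partial_{w_i}^l$, $0\leq l\leq k_i$, suffice exactly when $\sum_i1/k_i<2$.
\item The derivatives $\partial_x^\alpha\partial_y^\beta$ with $|\alpha|\leq k$ and $|\beta|\leq l$ suffice exactly when $k,l>d/2$. In particular, $\lfloor d/2\rfloor+1$ derivatives are enough if $u$ does not depend on $y$.
\item Part {\rm(i)} extends, with other constants, to bounded Borel matrices $\Theta(z)$ with $\Re\Theta(z)\geq2\lambda I$. As in {\rm\cite{Rousse}}, one moves the Gaussian factor with matrix $\Theta(z)-\lambda I$ into the symbol. Its derivatives of order $k$ are $O(\eps^{-k/2})$.
\end{enumerate}
\end{rem}

The negative statements need two lemmas. The first allows us to prescribe the kernel of the operator without caring about regularity in $z$.

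\begin{lem}\label{lem:smooth}
Let $\kappa$ be of class $\Bb$ and $\eps=1$. Let $a$ be a symbol whose $w$-derivatives are all bounded, and which vanishes for $|w-w_z|>r$ and for $z$ outside a bounded set. Then there is $u\in\Cc_c^\infty(\R^{4d})$ such that $\Ii^1(\kappa;u)$ has kernel $(2\pi)^{-3d/2}K_a$, where
\[
K_a(w)=\int_{\R^n}e^{i\zeta_z\cdot w}a(w,z)\d z .
\]
Moreover $\Vert\partial_z^\beta u\Vert_Y\leq C\Vert a\Vert_Y$ for $Y=A$ and for $Y=\omega$, with $C$ depending only on $\beta,Y,r,\kappa,\Theta$.
\end{lem}

\begin{dem}
Take $\theta,\tilde\theta\in\Cc_c^\infty(\R^n)$ with $\int\theta=1$ and $\tilde\theta=1$ on the closed ball of radius $r$. Put
\begin{gather*}
E_{z'}(w,z)=\theta(z-z')\tilde\theta(w-w_{z'})e^{-i[\Phi(w,z)-\zeta_{z'}\cdot w]},\\
u(w,z)=\int_{\R^n}E_{z'}(w,z)a(w,z')\d z' .
\end{gather*}
Then $u\in\Cc_c^\infty(\R^{4d})$ and $\int e^{i\Phi}u\d z=K_a$. Since $S$ is an action, $\partial_{z_j}S=\zeta_z\cdot\partial_{z_j}w_z$. Therefore
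\begin{align*}
\nabla_w[\Phi-\zeta_{z'}\cdot w]&=\zeta_z-\zeta_{z'}+i\Theta(w-w_z),\\
\partial_{z_j}[\Phi-\zeta_{z'}\cdot w]&=(\partial_{z_j}\zeta_z-i\Theta\,\partial_{z_j}w_z)\cdot(w-w_z).
\end{align*}
On the support of $E_{z'}$ we have $|z-z'|+|w-w_z|\leq C$. So $\Im\Phi$, the two expressions above and all their derivatives are bounded there, uniformly in $z'$. Hence $E_{z'}$ and all its derivatives are bounded uniformly in $z'$. For fixed $z$, the integral defining $u$ runs over a ball of fixed radius, and the estimates follow.
\end{dem}

The second lemma is proved in the appendix. There we recall the Rudin--Shapiro sequence $(r_k)_{k\in\Z}$, which takes the values $\pm1$. For $k\in\Z^n$ we write $\rho_k=r_{k_1}\cdots r_{k_n}$.

\begin{lem}\label{lem:per}
Let $A$ be a lower set which is not admissible. For every $\nu>0$ there is $L$ with the following property. For each $l\in\Z^n$ one can find a trigonometric polynomial $U_l(w)=\sum_{|k|_\infty\leq L}\hat U_l(k)e^{ik\cdot w}$ such that
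\[
\max_{\alpha\in A}\Vert\partial^\alpha U_l\Vert_\infty\leq1\qquad\text{and}\qquad\Re\sum_k\hat U_l(k)\rho_{l+k}\geq\nu .
\]
\end{lem}

\begin{dem}[Proof of Theorem~\ref{thm:main}]
We begin with (i). Let $H=\sum_{0\neq\alpha\in A}\sigma^{|\alpha|}\Vert\partial^\alpha u\Vert_\infty$. An admissible lower set contains all multi-indices of length one, so $\sigma\Vert\nabla_wu\Vert_\infty\leq H$. Write $\Pi_0u=u(w_z,z)+v$. Proposition~\ref{prop:wick} bounds the contribution of the first term by $c_\Theta J_\kappa^{1/2}\Vert u\Vert_\infty$. The second term has its spectrum in $[-2/\sigma,2/\sigma]^n$ and satisfies
\[
|v|\leq|\Pi_0u-u|+|u-u(w_z,z)|\leq C(\sigma+|w-w_z|)\Vert\nabla_wu\Vert_\infty .
\]
Thus $[v]\leq CH$, and $\Nn^\eps(v)\leq Cc_\Theta J_\kappa^{1/2}H$ by \eqref{eq:band}.

For $j\neq0$ and $\alpha\in A$ we claim that
\begin{equation}\label{eq:bern}
\Vert\Pi_ju\Vert_\infty\leq C2^{-j\cdot\alpha}H .
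\end{equation}
For $k\geq1$ and $l\in\N$ we can write $\chi_k(\tau)=2^{-kl}\tau^l\tilde\chi_l(2^{-k}\tau)$ with $\tilde\chi_l\in\Cc_c^\infty$. This gives $\Vert\Pi_ju\Vert_\infty\leq C2^{-j\cdot\alpha'}\sigma^{|\alpha'|}\Vert\partial^{\alpha'}u\Vert_\infty$ for every $\alpha'\in A$ supported in $\{i:j_i>0\}$. We take for $\alpha'$ the restriction of $\alpha$ to this set. If that restriction vanishes, then $j\cdot\alpha=0$ and we take any such $\alpha'$ of length one. This proves \eqref{eq:bern}.

By taking geometric means, \eqref{eq:bern} extends to the convex hull of $A$, which contains a point $\bar\alpha$ with all $\bar\alpha_i>1/2$. Applying \eqref{eq:band} with $N_i=2^{j_i+1}/\sigma$, we obtain
\[
\sum_{j\neq0}\Nn^\eps(\Pi_ju)\leq Cc_\Theta J_\kappa^{1/2}H\sum_{j\in\N^n}\prod_{i=1}^n2^{j_i(1/2-\bar\alpha_i)} .
\]
The series converges, and (i) follows from \eqref{eq:subadd}.

Parts (ii) and (iii) rest on a common construction. Suppose that $A$ is not admissible and that $\eps=1$. Fix $\nu$, and take $L$ and $U_l$ from Lemma~\ref{lem:per}. Let $Z$ be a Borel set on which $|z|\leq R$ and $|\kappa(z)|\leq R$. Let $l(z)\in\Z^n$ be the componentwise integer part of $\zeta_z$. Choose $h\in\Cc_c^\infty((-2\pi,2\pi)^n)$ with $\sum_{k\in\Z^n}h(\cdot+2\pi k)=1$, and set
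\[
a(w,z)=\one_Z(z)\,h(w-w_z)\,e^{i(l(z)-\zeta_z)\cdot w}\,U_{l(z)}(w).
\]
Then $\Vert a\Vert_A\leq C$, independently of $\nu$, $Z$ and $\kappa$. With $R'=\lceil R+L+2\rceil$, define
\[
\psi(x)=\varphi(x)=\prod_{j=1}^d\Big(\one_{[-\pi R',\pi R']}(x_j)\sum_{|k|\leq R'}r_ke^{-ikx_j}\Big).
\]
We have $\Vert\psi\Vert\Vert\varphi\Vert\leq C(R')^n$. For $z\in Z$, the function $a(\cdot,z)$ is supported in $[-\pi R',\pi R']^n$, and $|l(z)|_\infty+L\leq R'$. Integrating a periodic function against a translate of $h$ gives its integral over a period cell. Hence
\[
\int_{\R^n}e^{i\zeta_z\cdot w}a(w,z)\psi(x)\varphi(y)\d w=(2\pi)^n\sum_k\hat U_{l(z)}(k)\rho_{l(z)+k}.
\]
Integrating the real part over $Z$, we see that the operator with kernel $K_a$ has norm at least
\begin{equation}\label{eq:lower}
c\,\nu\,|Z|\,(R+L+3)^{-n},\qquad c=c(d)>0 .
\end{equation}

For (iii), we may assume $\eps=1$ by Remark~\ref{rem:def}(ii). Since $\kappa$ is Lipschitz, for large $R$ we can take for $Z$ a ball of radius $c_\kappa R$. Choosing $R$ large compared with $L$ makes \eqref{eq:lower} at least $c'\nu$, with $c'>0$ independent of $\nu$. Lemma~\ref{lem:smooth} then provides $u_\nu$.

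For (ii), we first apply the hypothesis to symbols $u(z)$ with $|u|\leq1$ and bounded support. This gives $\Nn^\eps(1)\leq C$, so $J_\kappa<\infty$ by Proposition~\ref{prop:wick}. Next, after rescaling, the hypothesis reads $\Vert\Ii^1(\kappa^{(\eps)};u)\Vert\leq C\Vert u\Vert_A$ for all $\eps$. There are $R_0$ and a set $Z_0$ of positive measure on which $|z|,|\kappa(z)|\leq R_0$. If $A$ were not admissible, we could run the construction for $\kappa^{(\eps)}$, with $Z=\eps^{-1/2}Z_0$ and $R=\eps^{-1/2}R_0$. The symbol $u=e^{-i\Phi+i\zeta_z\cdot w}a$ produces the kernel $(2\pi)^{-3d/2}K_a$, and by \eqref{eq:phase} it satisfies $\Vert u\Vert_A\leq C$ independently of $\nu$ and $\eps$. Letting $\eps\to0$ and then $\nu\to\infty$ in \eqref{eq:lower} gives a contradiction.
\end{dem}

\subsection{Critical Regularity}

We now locate the exact threshold between $d$ and $d+1$ derivatives.

\begin{thm}\label{thm:dini}
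Let $\omega$ be a modulus.
\begin{enumerate}[{\rm(i)}]
\item If $\int_0^1\omega(t)\d t/t<\infty$ and $J_\kappa<\infty$, then $\Nn^\eps(u)\leq CJ_\kappa^{1/2}\Vert u\Vert_\omega$ for all $\eps\in(0,1]$, where $C$ depends only on $d,\omega,\Theta$.
\item If $\int_0^1\omega(t)\d t/t=\infty$ and $\kappa$ is of class $\Bb$, then for each $\eps$ there are $u_\nu\in\Cc_c^\infty(\R^{4d})$ such that $\sup_\nu\Vert\partial_z^\beta u_\nu\Vert_\omega<\infty$ for every $\beta$, and $\Vert\Ii^\eps(\kappa;u_\nu)\Vert\to\infty$.
\end{enumerate}
\end{thm}

The counterexample uses test functions localized near a $d$-plane of phase space and near its image under $\kappa$. Both must have a large projection on position space.

\begin{lem}\label{lem:plane}
Let $\kappa=(X,\Xi)$ be a biLipschitz map of $\R^{2d}$. There are a real $d\times d$ matrix $M$, a vector $p_*$, a ball $D\subset\R^d$ and a constant $C$ such that, along a sequence $R\to\infty$,
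\[
RD\subset\{X(q,Mq+Rp_*):|q|\leq CR\}.
\]
\end{lem}

\begin{dem}
By Ascoli's theorem, the maps $\kappa_R=(X_R,\Xi_R)=R^{-1}\kappa(R\,\cdot)$ converge locally uniformly, along a sequence, to a map $\kappa_\infty$ with the same two-sided Lipschitz bounds. By Rademacher's theorem, $\kappa_\infty$ is differentiable at some point $(q_0,p_0)$, and the lower Lipschitz bound makes its differential invertible. So the differential of $X_\infty$ there has a $d$-dimensional kernel. Choose a common complement of this kernel and of $\{q=0\}$. It is the graph of a matrix $M$.

Put $p_*=p_0-Mq_0$ and $\Psi_R(q)=X_R(q_0+q,p_0+Mq)$. The differential $\Lambda$ of $\Psi_\infty$ at $0$ is invertible. Hence, for some small $r>0$ and all large $R$ in the sequence,
\[
|q-\Lambda^{-1}(\Psi_R(q)-\Psi_\infty(0))|\leq r/2\qquad\text{for }|q|\leq r.
\]
If $|v|\leq r/2$, the continuous map $q\mapsto v+q-\Lambda^{-1}(\Psi_R(q)-\Psi_\infty(0))$ sends the ball $\{|q|\leq r\}$ into itself. Brouwer's theorem gives a point $q$ of this ball with $\Psi_R(q)=\Psi_\infty(0)+\Lambda v$. So any ball $D$ contained in $\Psi_\infty(0)+\Lambda\{|v|\leq r/2\}$ has the required property.
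\end{dem}

\begin{dem}[Proof of Theorem~\ref{thm:dini}]
By \eqref{eq:band},
\begin{equation}\label{eq:iso}
\Nn^\eps(\Delta_ku)\leq CJ_\kappa^{1/2}(1+\sqrt\eps\,2^k)^d\Vert\Delta_ku\Vert_\infty .
\end{equation}
For $k\geq1$, all moments of the kernel of $\Delta_k$ vanish. Taylor's formula and the inequality $\omega(t)\leq(1+2^kt)\omega(2^{-k})$ give $\Vert\Delta_ku\Vert_\infty\leq C2^{-kd}\omega(2^{-k})\Vert u\Vert_\omega$. Dini's condition is equivalent to $\sum_k\omega(2^{-k})<\infty$, so (i) follows.

For (ii) we may assume $\eps=1$. Take $R$ large in the sequence of Lemma~\ref{lem:plane} and let $\Gamma=\Z^d\cap RD$, a set whose cardinality is comparable to $R^d$. For $k\in\Gamma$, choose $z_k$ on the plane $p=Mq+Rp_*$ with $X(z_k)=k$ and $|z_k|\leq CR$, and put $\xi_k=\Xi(z_k)$. For $l\in\Z^d$, put $p_l=Ml+Rp_*$.

Given $z$, let $k$ and $l$ be the integer parts of $X(z)$ and $q$. Let $Z$ be the set of $z$ for which $k\in\Gamma$ and $|\Xi(z)-\xi_k|\leq R$. On $Z$, put $N=N(z)=1+|\Xi(z)-\xi_k|$. Since $\kappa^{-1}$ is Lipschitz, $|z-z_k|\leq CN$. Consequently
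\begin{equation}\label{eq:near}
|p-p_l|\leq CN\qquad\text{and}\qquad|l|\leq C_1R\qquad\text{on }Z .
\end{equation}
With $h\in\Cc_c^\infty((0,1)^d)$ of integral $1$, define
\[
a(w,z)=\one_Z(z)\,N^{-d}\omega(1/N)\,h(x-k)h(y-l)\,e^{i(\xi_k-\Xi(z))\cdot x-i(p_l-p)\cdot y}.
\]
By \eqref{eq:near}, $|\partial^\alpha a|\leq C_\alpha N^{|\alpha|-d}\omega(1/N)$ for all $\alpha$. The increments of the derivatives of order $d$ over a distance $t$ are thus at most $C\omega(1/N)\min(1,Nt)\leq C\omega(t)$. So $\Vert a\Vert_\omega\leq C$ uniformly in $R$.

We test $K_a$ on
\[
\psi(x)=\sum_{k\in\Gamma}\one_{k+[0,1)^d}(x)e^{-i\xi_k\cdot x},\qquad\varphi(y)=\sum_{|l|\leq C_1R}\one_{l+[0,1)^d}(y)e^{ip_l\cdot y},
\]
for which $\Vert\psi\Vert\Vert\varphi\Vert\leq CR^d$. Because $\kappa$ is a volume preserving bijection,
\begin{align*}
\int K_a(w)\psi(x)\varphi(y)\d w&=\int_ZN^{-d}\omega(1/N)\d z\\
&=\#\Gamma\int_{|\xi|\leq R}\frac{\omega\big((1+|\xi|)^{-1}\big)}{(1+|\xi|)^d}\d\xi\geq cR^d\int_{1/R}^{1/2}\omega(t)\frac{\d t}t .
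\end{align*}
The norm of the operator with kernel $K_a$ therefore tends to infinity with $R$. We conclude by Lemma~\ref{lem:smooth}.
\end{dem}

\subsection{Decaying Symbols}

The symbols constructed so far occupy larger and larger regions of phase space. This suggests that decay in $z$ can replace part of the smoothness in $w$. Our last result gives the exact rate of exchange.

\begin{thm}\label{thm:decay}
Let $\kappa$ be of class $\Bb$, $s>0$ and $m\geq0$. The estimate
\begin{equation}\label{eq:sm}
\Vert\Ii^\eps(\kappa;u)\Vert\leq C\Vert u\Vert_{s,m}\qquad(0<\eps\leq1,\ u\in\Cc_c^\infty(\R^{4d}))
\end{equation}
holds for some $C$ if and only if $s\geq d/2$ and one of the following conditions is satisfied:
\begin{enumerate}[{\rm(a)}]
\item $s+m>d$;
\item $s+m=d$, $m>0$, and there is $C'$ such that, for all $f_1,f_2\geq0$ in $L^2(\R^d)$,
\begin{equation}\label{eq:hilbert}
\int_{\R^{2d}}\langle z\rangle^{-d}f_1(X(z))f_2(q)\d z\leq C'\Vert f_1\Vert\Vert f_2\Vert .
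\end{equation}
\end{enumerate}
In that case $\Nn^\eps(u)\leq C\Vert u\Vert_{s,m}$ for all symbols $u$.
\end{thm}

\begin{rem}$ $
\begin{enumerate}[{\rm(i)}]
\item On the critical line the answer does depend on $\kappa$. Inequality \eqref{eq:hilbert} fails for the identity, since $\int\langle z\rangle^{-d}\d p=\infty$. It holds for $(q,p)\mapsto(p,-q)$ and for the free flow $(q,p)\mapsto(q+tp,p)$ with $t\neq0$. Indeed, $(X,q)$ are then linear coordinates, and Schur's test with the weight $|y|^{-d/2}$ applies to the kernel $(|x|+|y|)^{-d}$.
\item For symbols supported in $\{|z|\leq1\}$, the theorem and its proof show that smoothness $s$ gives an $\eps$-uniform bound exactly when $s\geq d/2$.
\end{enumerate}
\end{rem}

\begin{dem}
Let $C_\kappa$ be the Lipschitz constant of $\kappa$. The Cauchy--Schwarz inequality and the preservation of volume give, for $z_0=(q_0,p_0)$ and $f_1,f_2\geq0$,
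\begin{equation}\label{eq:ball}
\int_{|z-z_0|\leq R}f_1(X(z))f_2(q)\d z\leq CR^d\Vert f_1\Vert_{L^2(B(X(z_0),C_\kappa R))}\Vert f_2\Vert_{L^2(B(q_0,R))}.
\end{equation}

{\it Sufficiency.} Let $\Vert u\Vert_{s,m}=\Vert\psi\Vert=\Vert\varphi\Vert=1$. If $m=0$, then $s>d$ and we simply sum \eqref{eq:iso}. Assume $m>0$, and define $k_0$ by $2^{k_0}\leq1/\eps<2^{k_0+1}$. Since $s\geq d/2$, estimate \eqref{eq:iso} gives
\[
\sum_{k\leq k_0}\Nn^\eps(\Delta_ku)\leq C\sum_{k\leq k_0}\big(2^{-ks}+\eps^{d/2}2^{kd/2}\big)\leq C .
\]
It remains to treat $k=k_0+l$ with $l\geq1$. We split phase space into the shells $\Omega_j=\{2^j\leq\langle z\rangle<2^{j+1}\}$, $j\geq0$.

When \eqref{eq:point} is applied to $\Delta_ku$, the shifts $\eps\xi$ and $\eps\eta$ have size at most $C2^l$. So there are constants $j_0$ and $C_2$ with the following property: for $z\in\Omega_j$ and $l\leq j-j_0$, the densities $F^x$ and $F^y$ are evaluated only in $\tilde\Omega_j=\{2^j/C_2\leq\langle z\rangle\leq C_22^j\}$. Put $e_j=\int_{\tilde\Omega_j}(F^x+F^y)$. These sets have bounded overlap, so $\sum_je_j\leq C$. For $1\leq l\leq j-j_0$, integrating \eqref{eq:point} gives
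\[
\int_{\Omega_j}|B_{\Delta_ku}|\d z\leq C\,2^{-jm}\Big(\frac{2^l}\eps\Big)^{-s}\Big(\frac{2^l}{\sqrt\eps}\Big)^de_j\leq C\,2^{-(j-l)m}e_j ,
\]
where we used $s\geq d/2$ and $d-s\leq m$. As $m>0$, the sum over these $l$ and $j$ is bounded.

For the other terms we use no oscillation. On $\Omega_j$,
\[
\sum_{l>\max(0,j-j_0)}|\Delta_{k_0+l}u|\leq C\eps^s\langle z\rangle^{-s-m}\leq C\eps^{d/2}\langle z\rangle^{-s-m}.
\]
Their total contribution is therefore at most $C\int\langle z\rangle^{-s-m}f_1(X(z))f_2(q)\d z$, where $f_1=\eps^{-d/2}|G^x|*|\psi|$ and $f_2=\eps^{-d/2}|G^y|*|\varphi|$ are bounded in $L^2$ uniformly in $\eps$. In case (a), we bound this integral by summing \eqref{eq:ball} over the shells. In case (b), we use \eqref{eq:hilbert}.

{\it Necessity.} Let $\theta\geq0$ be smooth and supported in the unit ball of $\R^n$, with $\theta(0)=1$. For $R\geq1$, consider
\[
u(w,z)=\eps^s\langle z\rangle^{-s-m}\,\theta(z/R)\,\theta\big((w-w_z)/\sqrt\eps\big)\,e^{-\frac i\eps\Phi(w,z)}.
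\]
We have $|\partial^\alpha u|\leq C_\alpha\langle z\rangle^{-m}(\langle z\rangle/\eps)^{|\alpha|-s}$ for all $\alpha$. We estimate $\Delta_ku$ using $\alpha=0$ if $2^k\leq\langle z\rangle/\eps$, and $|\alpha|=\lceil s\rceil$ otherwise. This gives $\Vert u\Vert_{s,m}\leq C$ uniformly in $\eps$ and $R$. Hence \eqref{eq:sm} implies, for $\psi,\varphi\geq0$,
\begin{equation}\label{eq:test}
\eps^{s-\frac{3d}2}\iint\frac{\theta(z/R)}{\langle z\rangle^{s+m}}\,\theta\Big(\frac{w-w_z}{\sqrt\eps}\Big)\psi(x)\varphi(y)\d w\d z\leq C\Vert\psi\Vert\Vert\varphi\Vert .
\end{equation}
Take for $\psi$ and $\varphi$ the indicator function of $B(0,C_3R)$, with $C_3$ large. Then $\eps^{s-d/2}R^{d-s-m}\leq C$, so $s\geq d/2$ and $s+m\geq d$.

Suppose that $s+m=d$. The case $m=0$ is excluded by Theorem~\ref{thm:main}(iii), because $\Vert u\Vert_{d,0}\leq C\sum_{|\alpha|\leq d}\Vert\partial^\alpha u\Vert_\infty$. To prove \eqref{eq:hilbert}, let $\psi(x)=\Vert f_1\Vert_{L^2(B(x,C_\kappa+1))}$ and $\varphi(y)=\Vert f_2\Vert_{L^2(B(y,2))}$, so that $\Vert\psi\Vert\Vert\varphi\Vert=C\Vert f_1\Vert\Vert f_2\Vert$. By \eqref{eq:ball},
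\[
\int_{|z-z_0|\leq1}f_1(X(z))f_2(q)\d z\leq C\psi(x)\varphi(y)\qquad\text{whenever }|w-w_{z_0}|\leq1 .
\]
We multiply by $\langle z_0\rangle^{-d}\theta(w-w_{z_0})$ and integrate in $(w,z_0)$. The left-hand side then dominates a constant multiple of the integral in \eqref{eq:hilbert}. The right-hand side is at most $C\Vert\psi\Vert\Vert\varphi\Vert$, by \eqref{eq:test} with $\eps=1$ and $R\to\infty$.
\end{dem}

\section*{Appendix: Rudin--Shapiro Polynomials}

Following \cite{Rudin}, let $P_0=Q_0=1$ and
\[
P_{j+1}(\tau)=P_j(\tau)+e^{i2^j\tau}Q_j(\tau),\qquad Q_{j+1}(\tau)=P_j(\tau)-e^{i2^j\tau}Q_j(\tau).
\]
Then $|P_j|^2+|Q_j|^2=2^{j+1}$. The coefficients of the $P_j$ are the initial segments of one sequence of signs $(r_k)_{k\geq0}$. On each dyadic block of length $2^j$, this sequence agrees up to sign with the coefficients of $P_j$ or of $Q_j$. We extend it by $r_{-1-k}=r_k$. A finite interval $I\subset\Z$ is a disjoint union of dyadic blocks, at most two of each length. Hence there is an absolute constant $C_0$ such that
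\begin{equation}\label{eq:rudin}
\sup_\tau\Big|\sum_{k\in I}r_ke^{ik\tau}\Big|\leq C_0(\#I)^{1/2}.
\end{equation}

When $(1/2,\dots,1/2)$ lies on the boundary of the convex hull of $A$, one block of frequencies is not enough to prove Lemma~\ref{lem:per}. We add many blocks, damping each one where the previous sum is already large. This is in the spirit of the classical constructions of bounded functions with large Fourier coefficients, such as \cite{dLKK}.

\medskip
\begin{dem}[Proof of Lemma~\ref{lem:per}]
The convex hull of $A$ is disjoint from $(1/2,\infty)^n$. Separating the two sets, we find $t\in[0,\infty)^n$ with $\sum_jt_j=1$ and
\begin{equation}\label{eq:sep}
t\cdot\alpha\leq1/2\qquad(\alpha\in A).
\end{equation}
We take $U_l$ independent of the variables $w_j$ for which $t_j=0$. These variables contribute only a constant sign to $\rho_{l+k}$, which can be absorbed in $U_l$. After discarding them, we may assume that all $t_j>0$.

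Fix $l$. We write $\ell(U)=\sum_k\hat U(k)\rho_{l+k}$ and $\nabla_AU=(\partial^\alpha U)_{\alpha\in A}$, a vector which we measure in the Euclidean norm. We denote by ${\rm M}[\cdot]$ the mean over the torus. All constants and all $o(1)$ terms below are uniform in $l$.

{\it Step 1: one block.} For $T\geq1$, let $N_j=\lceil T^{t_j}\rceil$ and $\Sigma=\Z^n\cap\prod_j[N_j,2N_j)$, so that $\#\Sigma\geq T$. Put
\[
v(w)=\frac1{\#\Sigma}\sum_{k\in\Sigma}\rho_{l+k}e^{ik\cdot w},\qquad\mu=\#\Sigma\,|v|^2 .
\]
By \eqref{eq:rudin}, $\Vert v\Vert_\infty\leq C_0^n(\#\Sigma)^{-1/2}$. Bernstein's inequality then gives $\Vert\partial^\beta v\Vert_\infty\leq C_\beta T^{t\cdot\beta-1/2}$. In view of \eqref{eq:sep}, there is $K\geq4$, independent of $T$, such that
\[
|\nabla_Av|\leq K,\qquad0\leq\mu\leq K,\qquad{\rm M}[\mu]=1 .
\]
Let $f$ be a trigonometric polynomial with $|f|\leq1$ and with degree at most a given number. Uniformly in such $f$, as $T\to\infty$,
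\begin{equation}\label{eq:block}
\Vert\nabla_A(fv)-f\nabla_Av\Vert_\infty=o(1),\qquad\ell(fv)={\rm M}[f\mu]+o(1).
\end{equation}
The first relation follows from the Leibniz rule, since $t\cdot\beta<1/2$ whenever $\beta\leq\alpha\in A$ and $\beta\neq\alpha$. For the second, it is enough to take $f=e^{ih\cdot w}$. Then $\ell(fv)=(\#\Sigma)^{-1}\sum_{k\in\Sigma}\rho_{l+k}\rho_{l+k+h}$, while ${\rm M}[f\mu]$ is the same sum restricted to $k+h\in\Sigma$. The difference is at most $\sum_j|h_j|/N_j$.

{\it Step 2: iteration.} Let $m\geq1$ be an integer and $\delta=(4K^3m)^{-1/2}$, so that $\delta K\leq1/4$. Starting from $W_0=0$, we construct trigonometric polynomials $W_1,\dots,W_m$, with degrees bounded independently of $l$, such that
\begin{equation}\label{eq:induct}
|\nabla_AW_i|\leq1-3^{-i},\qquad{\rm M}\big[|\nabla_AW_i|^2\big]\leq2i\delta^2K^2,\qquad\Re\,\ell(W_i)\geq i\delta/3 .
\end{equation}
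Given $W_i$ with $i<m$, we put
\[
f=1-|\nabla_AW_i|^2,\qquad W_{i+1}=W_i+\delta fv,
\]
where $v$ is the block of Step 1 for a large $T$. Since $0\leq f\leq2(1-|\nabla_AW_i|)$ and $2\delta K\leq1/2$, the first relation in \eqref{eq:block} gives
\[
1-|\nabla_AW_{i+1}|\geq(1-2\delta K)(1-|\nabla_AW_i|)-o(1)\geq\tfrac12\,3^{-i}-o(1).
\]
For large $T$, the spectra of $W_i$ and $fv$ are disjoint. Hence
\[
{\rm M}\big[|\nabla_AW_{i+1}|^2\big]\leq{\rm M}\big[|\nabla_AW_i|^2\big]+\delta^2K^2+o(1).
\]
Finally, the second relation in \eqref{eq:block} gives
\[
\Re\,\ell(fv)\geq1-K\,{\rm M}\big[|\nabla_AW_i|^2\big]-o(1)\geq1-2m\delta^2K^3-o(1)=\tfrac12-o(1).
\]
So \eqref{eq:induct} holds for $i+1$ once $T$ is large, and $T$ can be chosen independently of $l$.

The polynomial $U_l=W_m$ satisfies $|\nabla_AU_l|\leq1$ and $\Re\,\ell(U_l)\geq\sqrt m/(6K^{3/2})$. The last quantity exceeds $\nu$ when $m$ is large.
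\end{dem}

\end{document}
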